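\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Logarithmic Sobolev rigidity\\ from the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ohta and Takatsu:
if the logarithmic Sobolev inequality under $\Ric_{\infty} \ge K>0$ has a nonconstant extremal,
then the manifold has a Gaussian line as a factor,
and the extremal is the density of a translate of the reference measure.
The usual heat flow proof of the inequality contains one application of the Cauchy--Schwarz inequality.
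Equality there forces the logarithm of the solution to have a gradient of constant length,
and the Bochner formula then applies pointwise.
Neither optimal transport nor a nonlinear elliptic equation is needed.
\end{abstract}

\section{Introduction}

Gaussian spaces are the models for several sharp inequalities
under a positive lower curvature bound,
and one expects that a space on which such an inequality is attained has a Gaussian factor.
This article gives a simple explanation of that fact for the logarithmic Sobolev inequality.

Let $(M,g)$ be a smooth, connected, complete Riemannian manifold without boundary,
of dimension $n \ge 2$,
and let $\omega=\e^{-\Psi}\,\vol_M$ be a probability measure with $\Psi$ smooth.
By a \emph{density} we mean a locally Lipschitz function $\rho:M \to [0,\infty)$
with $\int_M \rho\,d\omega=1$.
If $\Ric_{\infty}:=\Ric_g+\Hess\Psi \ge K>0$, then every density satisfies
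the \emph{logarithmic Sobolev inequality} of Bakry and \'Emery \cite{BE},
\begin{equation}\label{eq:LSI}
H(\rho):=\int_M \rho\log\rho\,d\omega
\ \le\ \frac{1}{2K}\int_M \frac{|\nabla\rho|^2}{\rho}\,d\omega=:\frac{1}{2K}I(\rho).
\end{equation}
Quotients by $\rho$ are set to $0$ on $\{\rho=0\}$, where $\nabla\rho=0$ almost everywhere.
We call $\rho$ an \emph{extremal} if the two sides of \eqref{eq:LSI} are finite and
equal.\footnote{Finiteness is implicit in \cite{OT} and explicit in \cite{Co}.
It cannot be omitted: if $\omega$ is Gaussian on $\R^2$ and $\rho\omega$ is a product of
Cauchy distributions, then both sides are $+\infty$.}
The following is the main theorem of Ohta and Takatsu \cite[Theorem~1.1]{OT}.

\begin{theorem}[Main theorem]\label{main}
Suppose that $(M,g,\omega)$ satisfies $\Ric_{\infty} \ge K>0$
and carries a nonconstant extremal $\rho$.
\begin{enumerate}[{\rm (i)}]
\item
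As a weighted manifold, $(M,g,\omega)$ is isometric to a product
\[ (\R,ds^2,\gamma_K) \times (N,g_N,\omega_N), \qquad
 d\gamma_K:=\sqrt{\frac{K}{2\pi}}\,\e^{-Ks^2/2}\,ds, \]
whose second factor has dimension $n-1$ and satisfies $\Ric_{\infty} \ge K$.

\item
For some $\tau \neq 0$, the measure $\rho\omega$ is the image of $\omega$
under the translation $(s,y) \mapsto (s+\tau,y)$ of this product.
\end{enumerate}
\end{theorem}

The Gaussian extremals were found by Carlen \cite{Ca}.
The idea of following equality through a semigroup proof appears in Ledoux \cite{Le}
and, for weighted Euclidean spaces, in \cite{AMTU}.
Otto and Villani \cite[p.~391]{OV} suggested that on a manifold
$\log\rho$ should give equality in the Bochner inequality,
and Li and Wang \cite[\S 5]{LW} obtained a splitting for Ricci shrinkers.
We know of three proofs in the general setting.
Ohta and Takatsu combine optimal transport, Klartag's needle decomposition \cite{Kl}
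and Cheng--Zhou's rigidity theorem for the spectral gap \cite{CZ}.
Han \cite{Ha}, who treats all $\RCD(K,\infty)$-spaces,
shows that an extremal gives equality in the gradient estimate \eqref{eq:grad} below,
and proves a separate rigidity theorem for that estimate.
The shortest of the three is due to Conrado \cite{Co}.
She derives a semilinear Euler--Lagrange equation for $\sqrt{\rho}$,
invokes elliptic regularity,
and integrates the Bochner formula for $\log\sqrt{\rho}$ against cut-off functions.
That argument also needs $\rho>0$, which is left implicit there.
Since the nonlinearity is not Lipschitz at $0$,
positivity calls for a strong maximum principle such as that of \cite{Va}.

Like Han, we start from the usual semigroup proof of \eqref{eq:LSI} (see \cite[Chapter~5]{BGL}),
which consists of the gradient estimate followed by the Cauchy--Schwarz inequality.
The simplification comes from examining the \emph{Cauchy--Schwarz step first}.
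In Gaussian space this step can be applied to the vector $\nabla\rho$,
and it is a familiar remark that equality makes $\nabla\rho/\rho$ constant.
On a manifold one learns only that the length $|\nabla\rho|/\rho$ is constant.
Our observation is that this suffices.
The length remains constant in space along the heat flow $P_t$,
so the Laplacian term in the Bochner formula vanishes and there is nothing to integrate.
Thus the proof passes through condition (II) below.

\begin{corollary}\label{cr:main}
Let $\Ric_{\infty} \ge K>0$.
For a nonconstant density $\rho$, the following conditions are equivalent.
\begin{enumerate}[{\rm (I)}]
\item $\rho$ is an extremal.
\item There is $a>0$ such that $|\nabla\log P_t\rho|=a\e^{-Kt}$ on $M$ for all $t>0$.
\item Assertions {\rm (i)} and {\rm (ii)} of Theorem~$\ref{main}$ hold.
\end{enumerate}
\end{corollary}

In comparison with \cite{Co}, the variational problem, the semilinear regularity theory,
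the positivity question and the cut-off argument all disappear.
In comparison with \cite{OT,Ha}, no other rigidity theorem intervenes.
Our analytic input is the linear theory by which \eqref{eq:LSI} is ordinarily proved,
and \eqref{eq:LSI} itself is obtained on the way.

Section~\ref{sc:prel} recalls this standard material.
Theorem~\ref{main} and Corollary~\ref{cr:main} are proved in Section~\ref{sc:proof},
and Section~\ref{sc:outro} lists two questions.

\section{Preliminaries for the heat semigroup}\label{sc:prel}

From now on $\Ric_{\infty} \ge K>0$.
The weighted Laplacian $L:=\Delta-\langle\nabla\Psi,\nabla\,\cdot\,\rangle$
satisfies the \emph{Bochner formula}
\begin{equation}\label{eq:Boch}
\frac12 L|\nabla f|^2
=|\Hess f|^2+\Ric_{\infty}(\nabla f,\nabla f)+\langle\nabla f,\nabla Lf\rangle,
\qquad f \in C^{\infty}(M).
\end{equation}

\subsection{Heat kernel and gradient estimate}

The heat semigroup $P_t=\e^{tL}$ is given by $P_tf(x)=\int_M p_t(x,y)f(y)\,\omega(dy)$,
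where the kernel is smooth, symmetric and strictly positive, and $P_t1=1$.
For $f \in L^1(\omega)$, the function $P_tf$ is a smooth solution of
$\partial_tP_tf=LP_tf$ on $(0,\infty) \times M$,
has the same integral as $f$, and tends to $f$ in $L^1(\omega)$ as $t \downarrow 0$.
If $f_k \to f$ in $L^1(\omega)$, then $P_tf_k \to P_tf$ and $\nabla P_tf_k \to \nabla P_tf$
pointwise, by $L^1$-contractivity and interior estimates for the heat equation.
A general reference is \cite[Chapters~7, 8]{Gr}.

We also use the classical estimate of \cite{Ba}; see \cite[Theorem~3.2.4]{BGL}.

\begin{theorem}[Gradient estimate]
For $f \in W^{1,2}(\omega)$ and $t>0$,
\begin{equation}\label{eq:grad}
|\nabla P_tf| \le \e^{-Kt}P_t|\nabla f|.
\end{equation}
\end{theorem}

It is often stated for $f \in C_c^{\infty}(M)$.
This gives the form above, because $C_c^{\infty}(M)$ is dense in $W^{1,2}(\omega)$
on a complete manifold.

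\subsection{Entropy along the heat flow}

Let $f \in W^{1,2}(\omega)$ take values in a compact subinterval of $(0,\infty)$,
and put $m:=\int_M f\,d\omega$.
Then $P_tf$ takes values in the same interval,
and $P_tf \to m$ in $L^2(\omega)$ as $t \to \infty$ by the spectral theorem.
Integrating $\frac{d}{dt}H(P_tf)=\int_M(1+\log P_tf)LP_tf\,d\omega=-I(P_tf)$
gives \emph{de Bruijn's identity}
\begin{equation}\label{eq:dB}
H(f)-m\log m=\int_0^{\infty}I(P_tf)\,dt.
\end{equation}

The next proposition is the usual proof of \eqref{eq:LSI}.
We include the truncation argument, since our densities may vanish or be unbounded.

\begin{proposition}\label{pr:chain}
Let $\rho$ be a density with $I(\rho)<\infty$, and set $\rho_t:=P_t\rho>0$. Then
\begin{equation}\label{eq:chain}
\frac{|\nabla\rho_t|^2}{\rho_t}
\ \le\ \e^{-2Kt}\,\frac{(P_t|\nabla\rho|)^2}{\rho_t}
\ \le\ \e^{-2Kt}P_t\bigg(\frac{|\nabla\rho|^2}{\rho}\bigg)
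\end{equation}
on $(0,\infty) \times M$, and
\begin{equation}\label{eq:ent}
H(\rho) \le \int_0^{\infty}\!\!\int_M \frac{|\nabla\rho_t|^2}{\rho_t}\,d\omega\,dt.
\end{equation}
The last member of \eqref{eq:chain} has integral $I(\rho)/(2K)$ over $(0,\infty) \times M$.
\end{proposition}

\begin{proof}
The last assertion holds because $P_t$ preserves integrals.
The second inequality in \eqref{eq:chain} is the Cauchy--Schwarz inequality
for $\sqrt{\rho}$ and $|\nabla\rho|/\sqrt{\rho}$ in $L^2(p_t(x,\cdot)\,\omega)$.

The functions $f_k:=\min\{\rho,k\}+1/k$ tend to $\rho$ pointwise and in $L^1(\omega)$.
They satisfy $|\nabla f_k| \le |\nabla\rho|$ and $|\nabla f_k|^2/f_k \le |\nabla\rho|^2/\rho$
almost everywhere, and so, being bounded, belong to $W^{1,2}(\omega)$.
Applying \eqref{eq:grad} to $f_k$ and letting $k \to \infty$
proves the first inequality in \eqref{eq:chain}.
By \eqref{eq:grad} and the Cauchy--Schwarz inequality,
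the last member of \eqref{eq:chain} also dominates every $|\nabla P_tf_k|^2/P_tf_k$.
Hence \eqref{eq:ent} follows from \eqref{eq:dB} for $f_k$,
by Fatou's lemma on the left (as $f_k\log f_k \ge -1/\e$)
and dominated convergence on the right.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sc:proof}

Let $\rho$ be a nonconstant extremal.
For $t>0$ put $\rho_t:=P_t\rho$ and $h_t:=\log\rho_t$.
Both are smooth on $(0,\infty) \times M$.

\subsection{Equality in the Cauchy--Schwarz inequality}\label{ssc:CS}

Since $H(\rho)=I(\rho)/(2K)$, Proposition~\ref{pr:chain} shows that
the three members of \eqref{eq:chain} have the same finite integral over $(0,\infty) \times M$.
They are continuous, so they coincide everywhere.

Fix any $(t,x)$.
By the second equality in \eqref{eq:chain},
$|\nabla\rho|/\sqrt{\rho}$ is a constant multiple of $\sqrt{\rho}$
in $L^2(p_t(x,\cdot)\,\omega)$.
As the kernel is positive, this means that
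\[ |\nabla\rho|=a\rho \qquad \omega\text{-almost everywhere} \]
for a constant $a$, and $a>0$ because $\rho$ is not constant.
Hence $P_t|\nabla\rho|=a\rho_t$ for all $t>0$,
and the first equality in \eqref{eq:chain} becomes
\begin{equation}\label{eq:key}
|\nabla h_t|=a\e^{-Kt} \qquad \text{on } (0,\infty) \times M.
\end{equation}

\subsection{A parallel vector field}\label{ssc:par}

The heat equation reads $\partial_th_t=Lh_t+|\nabla h_t|^2$,
and by \eqref{eq:key} the last term is constant in space. Therefore
\begin{equation}\label{eq:evol}
\partial_t\nabla h_t=\nabla Lh_t,
\end{equation}
and so $\langle\nabla h_t,\nabla Lh_t\rangle=\frac12\partial_t|\nabla h_t|^2=-K|\nabla h_t|^2$.
The Bochner formula \eqref{eq:Boch} for $h_t$ thus reduces to
\[ 0=|\Hess h_t|^2+(\Ric_{\infty}-Kg)(\nabla h_t,\nabla h_t). \]
Both terms are nonnegative, so both vanish.
By the first, $\nabla h_t$ is parallel; in particular $\Delta h_t=0$ and $\Ric_g(\nabla h_t,\cdot)=0$.
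By the second, $\nabla h_t$ lies in the kernel of the nonnegative form $\Ric_{\infty}-Kg$.
Together these give $\Hess\Psi(\nabla h_t,\cdot)=K\langle\nabla h_t,\cdot\rangle$, that is,
\begin{equation}\label{eq:Psi}
-\nabla Lh_t=\nabla\langle\nabla\Psi,\nabla h_t\rangle=K\nabla h_t.
\end{equation}
By \eqref{eq:evol} and \eqref{eq:Psi}, the parallel unit vector field
$X:=a^{-1}\e^{Kt}\nabla h_t$ does not depend on $t$.
By \eqref{eq:Psi} again,
\begin{equation}\label{eq:u}
X=\nabla u, \qquad \text{where } u:=K^{-1}\langle\nabla\Psi,X\rangle.
\end{equation}

\subsection{The product structure}\label{ssc:split}

What remains is the standard splitting along a parallel gradient field,
used also in \cite{CZ,Co}.
Since $M$ is complete and $X$ is parallel,
the flow $(F_s)_{s \in \R}$ of $X$ exists for all time and consists of isometries.
It satisfies $u \circ F_s=u+s$.
Hence $N:=u^{-1}(0)$ is a nonempty hypersurface with unit normal $X$,
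and $(s,y) \mapsto F_s(y)$ is an isometry from the Riemannian product $\R \times N$ onto $M$,
with inverse $x \mapsto (u(x),F_{-u(x)}(x))$.

In these coordinates $u=s$ and $X=\partial_s$, so \eqref{eq:u} says that $\partial_s\Psi=Ks$.
Thus $\Psi(s,y)=Ks^2/2+\Psi(0,y)$, and
\[ \omega=\gamma_K \otimes \omega_N, \qquad
 \omega_N:=\sqrt{2\pi/K}\,\e^{-\Psi(0,\cdot)}\,\vol_N. \]
The weighted Ricci tensor of the factor $N$ is the restriction of that of $M$,
so it is at least $K$. This proves (i).

Finally, $\nabla h_t=a\e^{-Kt}\partial_s$ and $\int_M\rho_t\,d\omega=1$ give
\[ \rho_t(s,y)=\exp\bigg(a\e^{-Kt}s-\frac{a^2\e^{-2Kt}}{2K}\bigg). \]
Letting $t \downarrow 0$, we get $\rho(s,y)=\e^{as-a^2/(2K)}$ almost everywhere,
hence everywhere by continuity.
Therefore $\rho\,\e^{-Ks^2/2}=\e^{-K(s-\tau)^2/2}$ with $\tau:=a/K>0$, which is (ii).
\qed

\begin{proof}[Proof of Corollary~$\ref{cr:main}$]
Subsection~\ref{ssc:CS} shows that (I) implies (II).
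Subsections~\ref{ssc:par} and \ref{ssc:split} derive (III) from (II) alone.
Under (III) we have $\rho=\e^{K\tau s-K\tau^2/2}$,
so $H(\rho)=K\tau^2/2$ and $I(\rho)=K^2\tau^2$, which is (I).
\end{proof}

\section{Further problems}\label{sc:outro}

\begin{enumerate}[(A)]
\item
Han's theorem \cite{Ha} covers $\RCD(K,\infty)$-spaces,
whereas Subsections~\ref{ssc:par} and \ref{ssc:split} use the smooth structure.
Under \eqref{eq:key}, the function $h_t$ solves the linear heat equation
up to a term depending only on time.
Can this be combined with the rigidity of the spectral gap in \cite{GKKO}
to give an equally short proof in the nonsmooth setting?

\item
The difference between the last two members of \eqref{eq:chain} at $(t,x)$
is $\e^{-2Kt}\rho_t(x)$ times the variance of $|\nabla\rho|/\rho$
under the probability measure $\rho_t(x)^{-1}p_t(x,\cdot)\rho\,\omega$.
Its integral over $(0,\infty) \times M$ is at most the deficit $I(\rho)/(2K)-H(\rho)$.
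It would be interesting to turn this bound into a quantitative form of the splitting.
For recent stability results obtained by other methods, see \cite{FV,KP}.
\end{enumerate}

\end{document}
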